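\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
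\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Differentials for semi-stable reductions]{The Hodge and conjugate differentials of semi-stable reductions over Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime and every dimension, we determine which differentials can be nonzero in the Hodge and conjugate spectral sequences of the log special fiber of a projective semi-stable reduction over the Witt ring. The groups $H^0(\sO)$ and $H^1(\sO)$ always survive in the Hodge spectral sequence. Apart from this and its Serre dual, there is no restriction.
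\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $W=W(k)$. Deligne and Illusie \cite{DI} showed that, for a smooth $W$-scheme, the de Rham complex of the special fiber decomposes in degrees $<p$. In the projective case they deduced $E_1$-degeneration and Kodaira--Akizuki--Nakano vanishing in that range.

Now let $X$ be a \emph{semi-stable reduction} over $W$, that is, a scheme of finite type which is \'etale locally smooth over some $W[x_1,\dots,x_e]/(x_1\cdots x_e-p)$. Write $X_0$ for its special fiber, $F$ for the absolute Frobenius of $X_0$, and
$$\omega^\bullet=\Omega^\bullet_{X/W}(\log X_0)|_{X_0}$$
for the de Rham complex of $X_0$ over the standard log point.

\begin{prob}[Illusie, {\cite[Problem 7.14]{Il}}]
Does $\tau_{<p}F_*\omega^\bullet$ split into its cohomology sheaves in the derived category?
\end{prob}

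Sheng and Shentu \cite{SS1} gave counterexamples for all $p$ and all relative dimensions $d\geq2$. They are blow-ups of smooth $W$-schemes, and they still satisfy $E_1$-degeneration when $d\le p$. In \cite{SS2} the same authors ask when $E_1$-degeneration holds, and prove that it is invariant under admissible blow-ups.

We determine exactly how much of degeneration remains. There are two spectral sequences abutting to $H^*_{\dR}(X_0)=H^*(X_0,\omega^\bullet)$. The Hodge spectral sequence starts from the groups $H^j(X_0,\omega^i)$. The conjugate spectral sequence starts from the groups $H^j(X_0,\sH^i(\omega^\bullet))$, which are identified with the former by the Cartier isomorphism. We place both groups at the spot $(i,j)$. The respective differentials are then
$$d_r^{i,j}:(i,j)\to(i+r,j-r+1)\quad(r\geq1),\qquad
\delta_r^{i,j}:(i,j)\to(i-r+1,j+r)\quad(r\geq2).$$

\begin{thm}\label{main}
Let $p$ be any prime and let $d\geq2$.
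\begin{enumerate}
\item For every proper semi-stable reduction of relative dimension $d$ over $W$, the differentials $d_r$ with source $(0,0)$ or $(0,1)$, or with target $(d,d)$ or $(d,d-1)$, vanish.
\item There is a connected projective semi-stable reduction $X$ of relative dimension $d$ over $W$ with the following property. Every differential $d_r^{i,j}$ or $\delta_r^{i,j}$ whose source and target lie in $[0,d]^2$ is nonzero, except for those listed in \textup{(1)}.
\end{enumerate}
\end{thm}

For this $X$, no truncation $\tau_{[a,b]}F_*\omega^\bullet$ with $0\le a<b\le d$ is decomposable, since $\delta_2^{a+1,0}\neq0$. The theorem also shows that the Hodge spectral sequence of a surface degenerates at $E_2$, but in general not at $E_1$. For $d\geq3$ it need not degenerate before $E_{d+1}$, however large $p$ is. The same two spots govern the vanishing theorem.

\begin{thm}\label{KAN}
Let $d\geq2$, and let $i,j\geq0$ satisfy $i+j<d$. The group $H^j(X_0,\omega^i\otimes\sL^{-1})$ vanishes for all projective semi-stable reductions $X/W$ of relative dimension $d$ and all ample $\sL$ on $X$ if and only if $(i,j)=(0,0)$ or $(0,1)$.
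\end{thm}

The closest analogue of Theorem \ref{main} is due to Cheng \cite{Ch}. He shows that, on smooth projective varieties over $k$ with no lifting condition, every $d_r^{i,j}$ with $j\geq r-1$ and $(i,j)\ne(0,0)$ can be nonzero. Thus a semi-stable lifting over $W$ excludes just one more source. For smooth liftings, non-degeneration is known over ramified bases \cite{La,Li}, and over $W$ in relative dimension $p+1$ \cite{Pe}.

Our examples come from an Oort--Tate group scheme which is generically multiplicative on some components of the special fiber and generically \'etale on the others. We work with stacks and then pass to projective schemes by the Godeaux--Serre method, as in Antieau--Bhatt--Mathew \cite{ABM}. Creating long differentials by killing Chern classes is in the spirit of Bigalke--Rollenske \cite{BR}. The vanishing assertions are proved in \S2. In \S3 we derive the examples from three propositions, which are proved in \S4.

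\section{Classes of degree one and log deformation}
In this section $X$ is a connected proper semi-stable reduction of relative dimension $d$ over $W$, and $\Theta$ is the dual of $\omega^1$.

\begin{lem}\label{duality}
In either spectral sequence, the differential from $(i,j)$ to $(i',j')$ is dual, up to sign, to the one from $(d-i',d-j')$ to $(d-i,d-j)$. Moreover $H^*_{\dR}(X_0)$ satisfies Poincar\'e duality.
\end{lem}
\begin{proof}
The sheaf $\omega^d$ is dualizing and both spectral sequences are multiplicative. So it is enough to see that $H^d(\omega^d)=k$ survives. The only differential in question is $d_1^{d-1,d}$. It is the reduction of a map to $H^d(X,\Omega^d_{X/W}(\log X_0))\cong W$, and this map vanishes on the generic fiber.
\end{proof}

Give $W[u]/(p,u)^2$ the log structure $1\mapsto u$. By \cite[Proposition 3.14]{Ka}, an affine open subset of $X_0$ has a log smooth lifting to this base, unique up to isomorphism, and its automorphisms are given by log derivations. Write the obstruction to a global lifting as
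$$p\,o+u\,o',\qquad o,o'\in H^2(X_0,\Theta).$$
By functoriality, $o$ is the obstruction to lifting to $(W_2,1\mapsto0)$, the class used in \cite{SS1}. Likewise $o'$ is the obstruction to lifting to $(k[u]/u^2,1\mapsto u)$. Putting $u=p$, where $X\otimes W_2$ is a lifting, gives
\begin{equation}\label{oo}
o+o'=0.
\end{equation}

For a line bundle $\sN$ on $X_0$, we give $\sN^p=F^*\sN$ its canonical connection, and we put
$$K(\sN)=\ker\big(o\,\cup:H^0(\omega^1\otimes\sN)\to H^2(\sN)\big).$$

\begin{lem}\label{conjone}
We have $\dim H^1(X_0,\omega^\bullet\otimes\sN^p)=\dim H^1(\sN)+\dim K(\sN)$.
\end{lem}
\begin{proof}
The extension class of $\tau_{\le1}F_*\omega^\bullet$ in $\mathrm{Ext}^2(\omega^1,\sO)$ is $\pm o$. This is the computation of \cite[\S3]{DI} and \cite[Theorem 4.12]{Ka}, which we recall. Choose local liftings of $X_0$ and of Frobenius over $(W_2,1\mapsto0)$, and isomorphisms between the liftings on overlaps. The maps $\zeta_i=F_i^*/p$ lift the inverse Cartier operator. We have $\zeta_i-\zeta_j=\dd\circ h_{ij}$, where $h_{ij}:\omega^1\to F_*\sO$ is the difference of the two Frobenius liftings. Conjugation by an automorphism $1+p\xi$ changes a Frobenius lifting by $\pm p\,F^*\xi$. Hence the \v Cech coboundary of $(h_{ij})$ represents $\pm o$.

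Now tensor with $\sN$, and use $F_*\omega^\bullet\otimes\sN=F_*(\omega^\bullet\otimes\sN^p)$.
\end{proof}

\begin{lem}\label{closed}
Every closed form $\eta\in H^0(\omega^1\otimes\sN^p)$ lies in $K(\sN^p)$.
\end{lem}
\begin{proof}
By \eqref{oo} it suffices to prove $o'\cup\eta=0$. Let $\widetilde U$ be a lifting over $(k[u]/u^2,1\mapsto u)$ of an affine open $U\subset X_0$. Let $\sA^\bullet$ be the log de Rham complex of $\widetilde U$ over $k$, where $k$ has the \emph{trivial} log structure. Through the ring map $f\mapsto\tilde f^p$, it is a complex of coherent $\sO_U$-modules.

The subcomplex $u\sA^\bullet$ is acyclic. Indeed, take \'etale coordinates with $u=x_1\cdots x_e$. Then $u\sA^\bullet$ is a sum indexed by the monomials $x^n$ with $\min n_i=1$. Each summand has as a tensor factor the Koszul complex of the nonzero vector $\sum n_i\dlog x_i$.

Writing $Z^1$ for closed forms, we claim that there is an exact sequence of $\sO_U$-modules
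\begin{equation}\label{Zseq}
0\to\sO^p\dlog u\ \oplus\ \dd(u\sO)\to Z^1\sA^\bullet\to Z^1\omega^\bullet\to0,
\end{equation}
and that $\dd(u\sO)\cong F_*\sO$. By the Cartier isomorphism, a closed form in $\omega^1$ is locally a sum of forms $\dd f$ and $f^p\dlog m$, and these have closed lifts. An element of the kernel is congruent modulo $u$ to $g\dlog u$ with $\dd g=0$ in $\omega^1$, so $g$ is a $p$-th power. The rest of the claim follows from the acyclicity of $u\sA^\bullet$.

An automorphism $1+u\xi$ of $\widetilde U$ fixes the kernel in \eqref{Zseq}. It changes a closed lift of a form $\eta$ by $\dd(u\langle\xi,\eta\rangle)$, as one checks on $\dd f$ and $f^p\dlog m$.

Tensor \eqref{Zseq} with $\sN$. On an affine cover, choose liftings $\widetilde U_i$, isomorphisms $\varphi_{ij}$ on the overlaps, and closed lifts $\eta_i$ of $\eta$. Write
$$\eta_i-\varphi_{ij}\eta_j=g_{ij}^p\dlog u+\dd(uf_{ij}),$$
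where $f_{ij}$ is a section of $\sN^p$. On triple overlaps we get $f_{ij}+f_{jl}+f_{li}=\pm\langle o'_{ijl},\eta\rangle$. Thus $o'\cup\eta$ is a coboundary.
\end{proof}

\begin{prop}\label{positive}
The map $H^1_{\dR}(X_0)\to H^1(X_0,\sO)$ is surjective. If $d\geq2$ and $\sL$ is ample on $X_0$, then $H^1(\sL^{-1})=0$ and $K(\sL^{-1})=0$.
\end{prop}
\begin{proof}
The kernel of $H^1(\omega^\bullet\otimes\sN^p)\to H^1(\sN^p)$ is a quotient of the space of closed forms. If $I$ is the image of this map, the last two lemmas give
$$\dim H^1(\sN)+\dim K(\sN)\le\dim I+\dim K(\sN^p)\le\dim H^1(\sN^p)+\dim K(\sN^p).$$
For $\sN=\sO$ the two ends agree, so $I=H^1(\sO)$. For $\sN=\sL^{-p^e}$ with $e\gg0$, the right side is zero by Serre duality and Serre vanishing. Descending induction on $e$ completes the proof.
\end{proof}

Since $X_0$ is reduced, $H^0(\sO)=k$ and $H^0(\sL^{-1})=0$. So Proposition \ref{positive} and Lemma \ref{duality} prove Theorem \ref{main}(1) and the vanishing part of Theorem \ref{KAN}.

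\section{Examples}
\subsection{Preparations on stacks}
A \emph{semi-stable stack} is an algebraic stack $\sX$ of finite type over $W$, with affine diagonal, which has a smooth cover by a semi-stable reduction. It is \emph{strict} if the components of $\sX_0$ are smooth.

From now on, cohomology always refers to the special fiber. It is computed from the complexes $\omega^\bullet$ on the \v Cech nerve of a smooth cover. We write $\Fil^i=\omega^{\geq i}$, and $R\Gamma_{\dR}(\sX)$ for the filtered complex $R\Gamma(\sX,\omega^\bullet)$. Both spectral sequences are defined and functorial. We shall use the following criterion, which is immediate from the definition of $d_r$.

\medskip\noindent$(*)$\quad
\emph{Suppose that $\xi\in H^{i+j+1}(\Fil^{i+1})$ dies in $H^{i+j+1}(\Fil^i)$, and that $\xi$ comes from $\Fil^{i+r}$ but not from $\Fil^{i+r+1}$. Then $d_r^{i,j}\neq0$. When $j=r-1$, the last condition just says that $\xi\ne0$.}
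\medskip

A line bundle $M$ has a Chern class $c(M)\in H^2(\Fil^1)$. If $M$ has a log connection on $\sX_0$, then $c(M)$ is represented by the curvature, whose sign we normalize accordingly. A $\mu_p$-torsor, locally given by $v^p=f$, has a closed form $\vartheta=\dlog f$. By \cite[\S4]{ABM} and the cohomology of cyclic groups, the de Rham cohomology of each of $B\mu_p$, $B\alpha_p$ and $B(\Z/p)$ has dimension one in every degree $\geq 0$. For $B\mu_p$ it is generated by $\vartheta$ and a Chern class.

\begin{defn}
A connected semi-stable stack is \emph{of projective type} if it has a vector bundle on which all stabilizers act faithfully, and an adequate moduli space $f:\sX\to S$ with $S$ projective over $W$.
\end{defn}

We use the following facts from \cite{Al}. Adequate moduli space morphisms are surjective, and are stable under composition and flat base change. Examples are the maps $[\Spec A/H]\to\Spec A^H$, where $H$ is an extension of a finite flat group scheme by a torus. If $\sX'\to\sX$ is affine and of finite type, then $\Spec_S$ of the direct image of $\sO_{\sX'}$ is of finite type and is an adequate moduli space of $\sX'$. It equals $\sX'$ when $\sX'$ has trivial stabilizers.

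In particular, being of projective type is preserved by quotients by finite groups, by root gerbes, and by root stacks along $W$-smooth divisors in the smooth locus. It is also preserved by passing to $BH$, for a group scheme $H$ over $\sX$ as above with a faithful representation.

\begin{lem}\label{product}
Let $\sX,\sY$ be strict and of projective type. There is a canonical strict stack $\sX*\sY$ of projective type over $\sX\times_W\sY$ whose Hodge cohomology is the tensor product of those of $\sX$ and $\sY$. Hence
$$R\Gamma_{\dR}(\sX*\sY)=R\Gamma_{\dR}(\sX)\otimes R\Gamma_{\dR}(\sY),$$
compatibly with both filtrations and with finite group actions.
\end{lem}
\begin{proof}
For a finite set $I$, let $\sS_I$ be the quotient of $\Spec W[x_i:i\in I]/(\prod x_i-p)$ by the kernel of the product map $\G_m^I\to\G_m$. Let $I$ and $J$ index the components of $\sX_0$ and $\sY_0$. These components define smooth maps $\sX\to\sS_I$ and $\sY\to\sS_J$. Define $\sX*\sY$ as the base change of
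$$\sS_{I\times J}\to\sS_I\times\sS_J,\qquad x_i=\textstyle\prod_jz_{ij},\quad y_j=\prod_iz_{ij}.$$
It is smooth over $\sS_{I\times J}$, hence strict.

Over a small chart $V$ of $\sX\times\sY$ it has the form $[Z/T]$. Here $Z$ is affine over $V$, and $T$ is the torus of matrices whose row and column products are all $1$. The $T$-invariant monomials in the $z_{ij}$ are the monomials in the $x_i$ and $y_j$, so $\sO_Z^T=\sO_V$. Therefore $\sX*\sY$ is of projective type, and the derived direct image of its structure sheaf on $\sX\times\sY$ is $\sO$.

On the term $Z\times T^n$ of the \v Cech nerve, $\omega^1$ is an extension of $(\mathfrak t^\vee)^{\oplus(n+1)}\otimes\sO$ by the pullback of $\omega^1_V$, where $\mathfrak t=\mathrm{Lie}\,T_k$. The cosimplicial vector space $(\mathfrak t^\vee)^{\oplus(\bullet+1)}$ is homotopy equivalent to zero, and so are its positive exterior powers (compare \cite{BdJ}). Thus only the pullback of $\omega^i_V$ contributes to the cohomology of $\omega^i$. The K\"unneth formula gives the result.
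\end{proof}

Let $\sqrt[p]{M}\to\sX$ denote the gerbe of $p$-th roots of a line bundle $M$. The class $c(M)\in H^2(\Fil^1)$ dies on it.

\begin{lem}\label{gerbe}
Let $\sX$ be of projective type, and let $1\le a<b\le\infty$. A class in $H^n(\sX,\Fil^a/\Fil^b)$ which dies on $\sqrt[p]M$ lies in $c(M)\cdot H^{n-2}(\sX,\Fil^{a-1}/\Fil^{b-1})$. If $c(M)\ne0$ in $H^2_{\dR}(\sX)$, then $H^1_{\dR}(\sqrt[p]M)$ restricts to zero on the fibers $B\mu_p$.
\end{lem}
\begin{proof}
The $\G_m$-torsor of $M$ maps to $\sqrt[p]M$. Its invariant forms are a direct summand of its de Rham complex. This summand is an extension of $\omega^\bullet[-1]$ by $\omega^\bullet$, with connecting map $\pm c(M)$. Both assertions follow from the long exact sequences. For the second one, note that $\vartheta$ pulls back to a nonzero invariant form on the fiber $\G_m$.
\end{proof}

The next lemma is a semi-stable version of \cite[Theorem 1.2]{ABM}. Its last part follows \cite{KV}.

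\begin{lem}\label{approx}
Let $\sX$ be of projective type with moduli space $S$. Let $\sE$ be a vector bundle on $\sX$, and let $d\geq2$. There is a connected projective semi-stable reduction $X$ of relative dimension $d$, strict if $\sX$ is, with a map $X\to\sX$ such that:
\begin{enumerate}
\item every nonzero $d_r^{i,j}$ or $\delta_r^{i,j}$ of $\sX$ with $i+j<d$ is nonzero for $X$;
\item pullback is bijective on $H^1_{\dR}$, and injective on $H^j(\omega^i\otimes\sE)$ for $i+j\le d$.
\end{enumerate}
We may also impose either one of the following conditions:
\begin{enumerate}\setcounter{enumi}{2}
\item a given map from a smooth projective $W$-curve $Z$, possibly disconnected, to the smooth locus of $\sX$ factors through an embedding of $Z$ in the smooth locus of $X$;
\item $X\to S$ is finite, provided that $\sX$ has finite stabilizers and relative dimension $d$.
\end{enumerate}
\end{lem}
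\begin{proof}
Let $V$ be a faithful bundle, of rank $n$, and let $N\gg0$. Let $\PP$ be the bundle of lines in
$$\sV=\mathscr{H}om(\sO^N,V)\oplus\mathscr{H}om(V,\sO^N)\oplus\sO^N.$$
Let $U\subset\PP$ consist of the $[\phi,\psi,v]$ such that $v\neq0$ and $\psi\phi$ has rank $n$. It has trivial stabilizers. It is covered by the nonvanishing loci of the global sections $v_i\mu$, where $\mu$ is an $n\times n$ minor of $\psi\phi$, and these loci are affine over $\sX$. So $U$ is an open subscheme of the projective $W$-scheme $\overline U=\mathrm{Proj}_S\,f_*\mathrm{Sym}\,\sV^\vee$.

The complement of $U$ in $\PP$ has fiberwise codimension at least $N-n+1$. An open part of it surjects onto $\overline U\setminus U$, and stabilizers have dimension at most $n^2$. So for large $N$ the boundary $\partial=\overline U_0\setminus U_0$ satisfies
\begin{equation}\label{boundary}
\partial=\emptyset\quad\text{or}\quad\dim\partial\le\dim U_0-d-2.
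\end{equation}
By the projective bundle formula, the spectral sequences and twisted Hodge groups of $\sX$ are direct summands of those of $\PP$, and $H^1_{\dR}$ is unchanged. As $\PP_0$ is Cohen--Macaulay, restriction to $U$ is bijective on $H^j(\omega^i\otimes\sE)$ and on $H^j(\omega^i)$ for $j\le d$.

We now cut $U$ down. Assume \eqref{boundary} and $\dim U_0>d$. For every vector bundle $\sF$ on $U_0$ we have
\begin{equation}\label{ESZ}
H^j(U_0,\sF(-l))=0\qquad(j\le d,\ l\gg0).
\end{equation}
If $\partial=\emptyset$, this follows from Serre duality. Otherwise we use Grothendieck's finiteness theorem \cite[Exp.~VIII, 2.3]{SGA2}. It says that a vector bundle on an equidimensional Cohen--Macaulay open subset of an affine $k$-scheme of finite type, with complement of codimension at least $c$, has finitely generated cohomology in degrees $<c-1$. Applied to the cone over $U_0$, it shows that $\bigoplus_{l\in\Z}H^j(U_0,\sF(l))$ is finitely generated for $j\le d$. This gives \eqref{ESZ}.

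Take a general hypersurface of large degree $l$ over $k$, and lift it to $W$. It is transversal to the strata of $U_0$ and contains no component of $\partial$. So its intersection $H$ with $U$ is semi-stable along the special fiber and again satisfies \eqref{boundary}. Consider the exact sequences
$$0\to\omega_U^i(-l)\to\omega^i_U\to\omega_U^i|_H\to0,\qquad
0\to\omega_H^{i-1}(-l)\to\omega_U^i|_H\to\omega_H^i\to0.$$
With \eqref{ESZ} and induction on $i$, they give $H^j(\omega_H^i\otimes\sE(-el))=0$ for $i+j<d$ and $e\geq1$. It follows that restriction to $H$ is bijective on $H^j(\omega^i\otimes\sE)$ for $i+j<d$ and injective for $i+j=d$. The same holds without $\sE$. By induction on $r$, it then holds on every page of both spectral sequences.

Repeat until the relative dimension is $d$. The boundary is then empty, and we obtain $X$ satisfying (1) and (2). It is connected because $H^0(\sO)=k$.

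For (3), first lift $Z$ to an embedding in $U$. To do so, take $\phi,\psi,v$ with values in a sufficiently ample line bundle on $Z$, with $\phi$ and $\psi$ of full rank and $v$ defining a projective embedding. Then use hypersurfaces containing $Z$. A general one is transversal to the strata away from $Z$. It is smooth along $Z_0$, because a general section of a globally generated bundle of rank at least $2$ on a curve has no zero.

For (4), the hypersurfaces of degree $l$ containing a given variety of positive dimension form a subspace of codimension greater than $l$. So for $l\geq d$ a general hypersurface contains no positive-dimensional component of any fiber of $U_0\to S_0$. Each cut lowers the dimension of these fibers, and at the end $X\to S$ is finite.
\end{proof}

\subsection{The basic stacks}
Let $m\geq0$, and let $q>m+2$ be a power of $p$. Put $\Delta=(\Z/q)^m$. Let $\kappa_1,\dots,\kappa_m\in H^1(\Delta,k)$ be the coordinates modulo $p$. Their product $\kappa\in H^m(\Delta,k)$ is nonzero. Our main technical result is the following.

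\begin{prop}\label{key}
There are a strict stack $\sT$ of projective type with an action of $\Delta$, a fixed point $t\in\sT(k)$ in its smooth locus, and a line bundle $M$ on $[\sT/\Delta]$, with the following properties. Write $c=c(M)$.
\begin{enumerate}
\item On the special fiber, $M$ has a log connection with curvature $\Omega$ such that the class $\Omega\kappa\in H^{m+2}([\sT/\Delta],\Fil^2)$ comes from $\Fil^{m+2}$.
\item Let $\Lambda$ be a bounded complex of finite $k[\Delta]$-modules, and let $y\in H^m(\Delta,R\Gamma_{\dR}(\sT)\otimes\Lambda)$. If $cy=0$, then the restriction $y(t)\in H^m(\Delta,\Lambda)$ is zero.
\end{enumerate}
\end{prop}

For $m=0$, property (2) implies that $c\ne0$ in $H^2_{\dR}(\sT)$. We also need two simpler statements.

\begin{prop}\label{conj}
For every $s\geq1$ there is a strict stack of projective type with $\delta_{s+1}^{s,0}\neq0$.
\end{prop}

\begin{prop}\label{ample}
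For every $d\geq2$ there is a strict stack of projective type, with finite stabilizers and of relative dimension $d$, such that $H^0(\omega^1\otimes\sL^{-1})\ne0$ for some ample line bundle $\sL$ on its moduli space.
\end{prop}

\subsection{Example 1: the differential $d_r^{1,r-1}$ for $r\geq1$}
Take $m=r-1$, and consider the gerbe $\sqrt[p]M$ over $[\sT/\Delta]$. On it, the class $\xi=\Omega\kappa\in H^{m+2}(\Fil^2)$ comes from $\Fil^{m+2}$. Its image in $H^{m+2}(\Fil^1)$ is $c\kappa=0$.

Suppose that $\xi=0$. By Lemma \ref{gerbe}, $\Omega\kappa=cy$ on $[\sT/\Delta]$ for some $y\in H^m(\Fil^1)$. Then $c(y-\kappa)=0$ in de Rham cohomology, so $y(t)=\kappa$ by Proposition \ref{key}(2). But $y(t)=0$, because $y$ comes from $\Fil^1$. Hence $\xi\neq0$, and $d_r^{1,r-1}\neq0$ by $(*)$.

\subsection{Example 2: the differential $d_1^{0,2}$}
\begin{lem}\label{surface}
Let $q>1$ be a power of $p$. There are a strict connected projective semi-stable reduction $Y$ of relative dimension $2$, a $\Z/q$-torsor $\widetilde Y\to Y$ with class $\kappa_1\in H^1_{\dR}(Y)$, and a line bundle $M'$ with Chern class $c'$, such that
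$$c'\kappa_1=0\ \text{ in }H^3_{\dR}(Y),\qquad c'\kappa_1\neq0\ \text{ in }H^2(Y,\omega^1).$$
\end{lem}
\begin{proof}
Use Proposition \ref{key} with $m=0$, and put $\sW=\sqrt[p]M$. Lift $t$ to a $W$-point, and let $B\mu_p$ be the fiber of $\sW$ over it. By Lemma \ref{gerbe}, $H^1_{\dR}(\sW)$ restricts to zero on this fiber. On $\sW_0$ the bundle $M$ has two connections: the given one, and the canonical connection of a $p$-th power. Their difference is a global $1$-form $\epsilon$, which restricts to $\pm\vartheta$ on $B\mu_p$.

Choose an elliptic curve $E/W$ with ordinary reduction, together with a $\mu_p$-torsor whose form $\vartheta$ is nonzero and a connected $\Z/q$-torsor. For instance, take $E=E'/\mu_p$, where $E'$ has ordinary reduction. Define
$$f_1,f_2:E\to B\mu_p\times B(\Z/q)\to\sW\times B(\Z/q)$$
by using the chosen $\Z/q$-torsor for both maps, the chosen $\mu_p$-torsor for $f_1$, and the trivial $\mu_p$-torsor for $f_2$. Then $f_1^*=f_2^*$ on $H^1_{\dR}$, whereas $f_1^*\epsilon\neq0=f_2^*\epsilon$.

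Apply Lemma \ref{approx}(3) with $d=2$. We get $Y$ containing two disjoint copies $E_1,E_2$ of $E$. Put $M'=\sO(E_1-E_2)$. For $y$ in $H^1_{\dR}(Y)$ or in $H^0(Y,\omega^1)$, the projection formula gives
$$\int_Yc'\kappa_1y=\int_{E_1}\kappa_1y-\int_{E_2}\kappa_1y.$$
For $y\in H^1_{\dR}(Y)$ this vanishes by Lemma \ref{approx}(2). Poincar\'e duality gives the first assertion. For $y=\epsilon$ it does not vanish, since $\kappa_1\neq0$ in $H^1(E_0,\sO)$ by Artin--Schreier theory. This gives the second.
\end{proof}

Applying $(*)$ to $c'\kappa_1\in H^3(\Fil^1)$, we find that $d_1^{0,2}\ne0$ on $Y$.

\subsection{Example 3: the differential $d_r^{0,r-1}$ for $r\geq3$}
Take $m=r-2\geq1$, and let $\Delta$ act on $\widetilde Y$ through its first factor. Put
$$\sY=[\widetilde Y/\Delta]=Y\times B(\Z/q)^{m-1},\qquad\sZ=[(\sT*\widetilde Y)/\Delta].$$
Let $\sX$ be the gerbe of $p$-th roots of $M\otimes M'^{-1}$ over $\sZ$. On $\sX$ consider
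$$\xi=c\kappa=c'\kappa\in H^{m+2}(\Fil^1).$$
The first expression shows that $\xi$ comes from $\Fil^{m+2}$. The second shows that it dies in de Rham cohomology. By $(*)$, it remains to prove that $\xi\neq0$.

Otherwise, Lemma \ref{gerbe} gives $y\in H^m_{\dR}(\sZ)$ with
\begin{equation}\label{rel}
c\kappa=(c-c')y\quad\text{in }H^{m+2}(\sZ,\Fil^1).
\end{equation}
Put $\Lambda=R\Gamma(\widetilde Y,\sO)$. Let $\bar y\in H^m(\sY,\sO)=H^m(\Delta,\Lambda)$ be the image of $y$ under restriction to $t$ and projection to $\Lambda$.

Apply the projection $R\Gamma_{\dR}(\widetilde Y)\to\Lambda$ to \eqref{rel}, using Lemma \ref{product}. This kills $c'$, so Proposition \ref{key}(2) gives $\bar y=\kappa$. On the other hand, restricting \eqref{rel} to $t$ kills $c$, and gives $c'\bar y=0$ in $H^{m+1}(\sY,\omega^1)$. But $c'\kappa=(c'\kappa_1)\kappa_2\cdots\kappa_m$ is nonzero in this group, by Lemma \ref{surface} and the K\"unneth formula. This contradiction proves that $d_r^{0,r-1}\neq0$ on $\sX$.

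\subsection{Example 4: the differential $d_2^{0,2}$}
Take $\sT$ for $m=0$, and let $\sX$ be the gerbe of $p$-th roots of $M\otimes M'^{-1}$ over $\sT*Y$. The class $\xi=c\kappa_1=c'\kappa_1\in H^3(\sX,\Fil^1)$ comes from $\Fil^2$ and dies in de Rham cohomology.

Suppose that it comes from $\Fil^3$. By Lemma \ref{gerbe},
$$c\kappa_1=(c-c')y\quad\text{in }H^3(\sT*Y,\Fil^1/\Fil^3)$$
for some $y\in H^1(\Fil^0/\Fil^2)$. Define $\bar y\in H^1(Y,\sO)$ as before. Projecting the second factor to $R\Gamma(Y,\sO)$ and taking a K\"unneth component, we get
$$c\otimes(\bar y-\kappa_1)=0\quad\text{in }H^2(\sT,\Fil^1/\Fil^3)\otimes H^1(Y,\sO).$$
Here $c\neq0$, since $H^2(\Fil^3)=0$. Hence $\bar y=\kappa_1$. Restricting to $t$ instead gives $c'\bar y=0$ in $H^2(Y,\omega^1)$, contrary to Lemma \ref{surface}. So $d_2^{0,2}\ne0$ on $\sX$ by $(*)$.

\subsection{Projective examples}
\begin{proof}[Proof of Theorem \ref{main}(2)]
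Examples 1--4 and Proposition \ref{conj} realize the differentials
$$d_1^{1,0},\quad d_1^{0,2},\quad d_2^{1,1},\quad d_2^{0,2},\quad d_r^{0,r-1}\ (3\le r\le d),\quad\delta_r^{r-1,0}\ (2\le r\le d).$$
Each of these stacks is the quotient of a strict stack of projective type by a finite group. Form the $*$-product of these strict stacks and of $d$ elliptic curves over $W$, and divide by the product of the groups. By Lemma \ref{product}, the spectral sequences of the result are the tensor products of those of the factors.

The elliptic curves translate a nonzero differential by any vector in $[0,d]^2$. So every differential with source of total degree $<d$ and target in the first quadrant is nonzero, except for the $d_r$ with source $(0,0)$ or $(0,1)$. Lemma \ref{approx} gives a projective $X$ of relative dimension $d$ with the same property. By Lemma \ref{duality}, a differential of $X$ with source of total degree $n\geq d$ is dual to one with source of total degree $2d-n-1<d$. This proves the theorem.
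\end{proof}

\begin{proof}[End of the proof of Theorem \ref{KAN}]
Proposition \ref{ample} and Lemma \ref{approx}(4) give $X'$ of relative dimension $d$ and an ample $\sL$ on $X'$ with $H^0(\omega^1\otimes\sL^{-1})\ne0$. Since $K(\sL^{-1})=0$ by Proposition \ref{positive}, we also have $H^2(\sL^{-1})\neq0$. By the K\"unneth formula, the stack $X'\times B(\mu_p\times\Z/p)^d$ has $H^j(\omega^i\otimes\sL^{-1})\ne0$ whenever $i+j<d$ and either $i\geq1$ or $j\geq2$. Apply Lemma \ref{approx}(4) once more.
\end{proof}

\begin{rmk}
Only the quotients by $\Delta$ introduce self-intersecting components. So the special fiber can be taken to have simple normal crossings in Theorem \ref{KAN}, in Theorem \ref{main}(2) for $d=2$, and in every dimension if one asks only for the $\delta_r$ and $d_1$. We do not prove this refinement for all the higher $d_r$.
\end{rmk}

\section{A construction with group schemes of order $p$}
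It remains to prove Propositions \ref{key}, \ref{conj} and \ref{ample}. They all rest on one differential form.

\subsection{The form $\theta$}
Let $\sS$ be a strict stack, let $A$ be a union of components of $\sS_0$, and let $L$ be a line bundle with $L^{p-1}\cong\sO(A)$. Let $a$ be the canonical section of $L^{p-1}$. Put $b=w_p/a$, where $w_p\in p\Z_p^\times$ is the constant of Oort and Tate.

By \cite[Theorem 2]{TO} there is a group scheme $G$ of order $p$ over $\sS$, given inside $L^{-1}$ by $X^p=bX$, whose Cartier dual $G^\vee$ is given inside $L$ by $X^p=aX$. It has the following properties.
\begin{itemize}
\item Away from $A$, it is \'etale locally isomorphic to $\mu_p$.
\item Where $b=0$, it has height one and Lie algebra $L^{-1}$. The $p$-operation is $a$, up to a unit.
\item Over $A$, it is the kernel of the additive map $X^p-bX:L^{-1}\to L^{-p}$.
\end{itemize}

On $\sS_0\setminus A$, a local isomorphism $\chi:G\to\mu_p$ has a derivative $\tau\in L$, and it defines a closed form $\vartheta_\chi$ on $BG$. Replacing $\chi$ by $\chi^i$ multiplies both by $i\in\mathbb F_p^\times$. So
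$$\theta=\tau^{-p}\vartheta_\chi$$
is a well-defined closed form with values in $L^{-p}$. This is a case of the construction of Artin and Milne \cite{AM}.

\begin{lem}\label{theta}
Let $B\not\subset A$ be a component of $\sS_0$ which is a scheme and meets $A$ in a smooth divisor $D$. Then $\theta$ extends to a closed form without poles on $BG_B$. Over a point of $D$, it restricts to a locally exact form on $B\alpha_p$ with nonzero de Rham class.
\end{lem}
\begin{proof}
Trivialize $L$ near a point of $D$. Pass to the tame cover of $B$ obtained by adjoining $\tau$, so that $\tau^{p-1}$ is an equation of $D$. Comparing $p$-Lie algebras, we see that $G$ becomes the Frobenius kernel of the smooth group with law $v+v'+\tau vv'$, and that $\chi=1+\tau v$.

The Frobenius twist of this smooth group, with coordinate $f=v^p$, is a smooth chart of $BG$. On this chart
$$\theta=\frac{\dd f}{1+\tau^pf}.$$
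This form is regular, and regularity descends along a tame cover. At $\tau=0$ it equals $\dd f$. Its class is nonzero because $B\alpha_p$ has only constant functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ample}]
Let $\Sigma\subset\PP^d_W$ be a smooth hypersurface of degree $p-1$. Let $S$ be the blow-up of $\PP^d_W$ along $\Sigma_0$. It is semi-stable, and its special fiber consists of the exceptional divisor $A$ and of $B\cong\PP^d_k$. The strict transform $\Sigma'$ of $\Sigma$ is disjoint from $B$.

Let $\sS$ be the root stack of order $p-1$ along $\Sigma'$, and put $L=\sO(1)(-\Sigma'/(p-1))$. Then $L^{p-1}\cong\sO(A)$, so we obtain $G$. The bundle $\sL=\sO(p)(-A)$ is ample on $S$, since the ideal of $\Sigma_0$ is generated in degree $p-1$. Both $L$ and $\sL$ restrict to $\sO(1)$ on $B$. Hence $a\theta$ is a nonzero section of $\omega^1\otimes\sL^{-1}$ on $BG_B$. It vanishes over $A\cap B$, so it extends by zero to the special fiber of $BG$.
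\end{proof}

\subsection{A semi-stable curve}
Fix $m$ and $\Delta$ as in \S3.2. Choose $n>p(p-1)(m+2)$ prime to $p$, and put
$$N=p(p-1)|\Delta|,\qquad\ell=nN/(p-1).$$
Start from the minimal regular model of the Tate curve $\G_m/p^{2\Z}$. Its special fiber consists of two projective lines $B$ and $B'$. The line $B$ has the coordinate $x$ of $\G_m$, and it meets $B'$ at $x=0$ and $x=\infty$.

Let $h=x^N+x$. For $\zeta\in\mu_n(k)$, the set $D_\zeta=h^{-1}(\zeta)\subset B\setminus\{0,\infty\}$ has $N$ elements. Put $D=\bigcup_\zeta D_\zeta$. Let $\Sigma_\zeta$ be the sum of the Teichm\"uller sections through $D_\zeta$. It is linearly equivalent to $N$ times the Teichm\"uller section through an $N$-th root of $\prod_{z\in D_\zeta}z$. This holds on the generic fiber by the group law, and on the model because the degrees on $B$ and on $B'$ agree.

Blow up the points of $D$, and let $A_\zeta$ be the exceptional divisor over $D_\zeta$. Then take the root stack of order $N$ along the strict transforms of the $\Sigma_\zeta$. The result is a strict stack $\sC$ of projective type, with
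$$\sC_0=A\cup B\cup B',\qquad A=\textstyle\bigcup_\zeta A_\zeta.$$
Its stacky points lie in $A\setminus D$. By construction $\sO(A_\zeta)\cong L_\zeta^N$ for a line bundle $L_\zeta$ of degree $1$ on $B$. Let $a_\zeta$ be the canonical section of $L_\zeta^N$. The bundle $L=\bigotimes_\zeta L_\zeta^{N/(p-1)}$ satisfies $L^{p-1}\cong\sO(A)$, so it defines $G$ and $\theta$. It has negative degree on every component of $A$. On $B$ it has degree $\ell$, and $\deg D=(p-1)\ell$.

Since $B'$ is simply connected, we can fix an isomorphism $\chi:G_{B'}\to\mu_p$, with derivative $\tau$. Identify $L|_B$ with $\sO(\ell)$ in such a way that $\tau(0)=1$. For $0\le i\le m+2$, regard the polynomial
$$g_i=h^{pi}(1-h^n)$$
as a section of $L^p|_B$. It vanishes on $D$. It also vanishes at $\infty$, because its degree is less than $p\ell$. Moreover $g_0(0)=1$, and $g_i(0)=0$ for $i\geq1$.

As $p\mid N$, each $\dlog a_\zeta$ is a global section of $\omega^1$ on $\sC_0$. Put $\alpha=\sum_\zeta\zeta^{-p}\dlog a_\zeta$. Since $n>p$, partial fractions in the variable $h$ give
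$$\alpha|_B=\sum_\zeta\zeta^{-p}\frac{\dd h}{h-\zeta}=h^{-p}\dlog(1-h^n).$$
Consequently
\begin{equation}\label{tower}
\dd g_i=g_{i+1}\alpha\qquad(0\le i\le m+1).
\end{equation}

\begin{lem}\label{D1}
The relative de Rham cohomology sheaves $\sD^i$ of $BG$ over $\sC_0$ are line bundles, and their formation commutes with base change. On $B\cup B'$ we have $\sD^1=L^p\theta$, with the canonical connection of $L^p$. Every section over $A$ of a positive power of $\sD^1$ is zero.
\end{lem}
\begin{proof}
By Raynaud's theorem \cite[3.1.1]{BBM}, $G$ embeds locally in an abelian scheme $Q$. Then $Q/G\to BG$ is a smooth cover whose \v Cech nerve is smooth and proper. So in any bounded range of degrees, the cohomology is computed by a perfect complex compatible with base change. The fibers have one-dimensional cohomology in each degree, and $\sC_0$ is reduced. This proves the first assertion. The second follows from Lemma \ref{theta}.

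Over $A$, the inclusion $G\subset L^{-1}$ defines a class in $H^1(BG_A,L^{-1})$ which is nonzero on every fiber. On each fiber, Frobenius injects $H^1(\sO)$ into $H^1_{\dR}$. Hence $\sD^1|_A\cong L^p|_A$, and this bundle has negative degree on every component.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conj}]
Take $m=0$ and $\sX=B(G^s)$. Let $\theta_1,\dots,\theta_s$ be the forms of the factors, and put $D^+=D\cup\{0,\infty\}$. The section $x$ of $L^s|_B$ vanishes at $0$ and $\infty$, and nowhere on $D$. Consider the closed form
$$\eta=x^p\,\theta_1\wedge\dots\wedge\theta_s$$
on $\sX_B$. The kernel $\sK$ of $\Omega^\bullet_{\sX_B}\to\Omega^\bullet_{\sX_{D^+}}$ consists of the log forms vanishing over $D^+$. Extension by zero makes it a subcomplex of $\omega^\bullet$. By the Cartier isomorphism, the restriction map is surjective on cohomology sheaves. So there is a distinguished triangle
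$$\tau_{\geq1}\sK\to\tau_{\geq1}\Omega^\bullet_{\sX_B}\to\tau_{\geq1}\Omega^\bullet_{\sX_{D^+}}\to\tau_{\geq1}\sK[1].$$

Over a point of $D$, the class of each $\theta_i$ comes from $H^1(\sH^0)$, by Lemma \ref{theta}. Hence the class of $\eta$ there comes from $H^s(\sH^0)$. Over $0$ and $\infty$ the form $\eta$ is zero. So $\eta$ dies in the third term of the triangle, and it lifts to $H^s(\tau_{\geq1}\sK)$. We obtain a class in $H^s(\sX,\tau_{\geq1}\omega^\bullet)$. Its image $\bar\eta\in H^0(\sH^s)$ is therefore killed by $\delta_2,\dots,\delta_s$.

Suppose that $\delta_{s+1}\bar\eta=0$. Then $\bar\eta$ comes from some $y\in H^s_{\dR}(\sX)$. Let $\sigma\in H^0(\sC_0,(\sD^1)^{\otimes s})$ be the K\"unneth component of type $(1,\dots,1)$ of the relative class of $y$. Over a point of $B\setminus D^+$ the fiber is $B\mu_p^s$. There the map $H^s_{\dR}\to H^0(\sH^s)$ is injective on the component of type $(1,\dots,1)$. It kills the other components, since they involve Chern classes. Therefore $\sigma|_B=x^p\theta^{\otimes s}$. But $\sigma$ vanishes on $A$ by Lemma \ref{D1}, hence on $D$. This is a contradiction.
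\end{proof}

\subsection{The stack $\sT$}
Put $U_1=\sC_0\setminus\{\infty\}$ and $U_2=\sC_0\setminus\{0\}$. Their intersection is the disjoint union of $B'^\circ=B'\setminus\{0,\infty\}$ and $\sC_0\setminus B'$. On the $p$-adic completion of $\sC$, glue the trivial $G^\vee$-torsors over $U_1$ and $U_2$. Use the section $\chi$ over $B'^\circ$, where it lifts because $G^\vee$ is \'etale, and use the unit section over $\sC_0\setminus B'$. The resulting torsor is algebraic, by Grothendieck's existence theorem for proper stacks \cite[Theorem 1.4]{Ol}.

The group $G^\vee$ acts on $G\times\G_m$: a character $\psi$ sends $(g,v)$ to $(g,\psi(g)v)$. Twisting by our torsor gives an extension
$$1\to\G_m\to\widetilde G\to G\to1.$$
Its functions of weights $0$ and $1$ form a faithful representation. The character $(g,v)\mapsto v^p$ defines a line bundle $M$ on $B\widetilde G$.

Over each $U_i$, the bundle $M$ is the $p$-th power of the bundle defined by $v$, so it has a flat connection $\nabla_i$. The difference $\nabla_1-\nabla_2$ is $\pm\vartheta_\chi$ over $B'^\circ$ and zero over $\sC_0\setminus B'$. Thus, if $\partial$ denotes the Mayer--Vietoris boundary,
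\begin{equation}\label{MV}
c(M)=\pm\,\partial(\vartheta_\chi,0).
\end{equation}

Define a $1$-form $\epsilon_i$ over $U_i$ as follows. Both forms equal $g_0\theta$ over $B$ and zero over $A$. Over $B'$, put $\epsilon_1=\vartheta_\chi$ and $\epsilon_2=0$. The pieces match at the nodes, because $g_0(0)=\tau(0)^p$ and $g_0$ vanishes on $D\cup\{\infty\}$. For a suitable sign, the connections $\nabla_i\mp\epsilon_i$ glue. After inverting $M$ if necessary, the curvature is
$$\Omega=\dd g_0\wedge\theta=\alpha\wedge g_1\theta.$$
Here and below, the forms $g_i\theta$ with $i\geq1$ are extended by zero from $B$.

Next, let $P\to\sC$ be the affine morphism parametrizing elements
$$z_{\zeta\gamma}\in L_\zeta^{p(p-1)}\quad(\zeta\in\mu_n(k),\ \gamma\in\Delta)\qquad\text{with}\qquad\prod_{\gamma\in\Delta}z_{\zeta\gamma}=a_\zeta.$$
The divisors $A_\zeta$ are disjoint, so $P$ is strictly semi-stable. Let $T$ be the torus of all $(t_{\zeta\gamma})$ such that $\prod_\gamma t_{\zeta\gamma}=1$ for each $\zeta$. Its \emph{standard action} on $P$ scales the coordinates, and the invariant functions are those of $\sC$. We form the quotient $[P/T]$ using the \emph{$p$-th power} of the standard action, and define
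$$\sT=B\widetilde G\times_{\sC}[P/T].$$
This is a strict stack of projective type. The group $\Delta$ acts on it by translating $\gamma$. The bundle $M$ and its connection pull back to $[\sT/\Delta]$. Let $t$ be given by the trivial $\widetilde G$-torsor and a $k$-point of $P$ over $B'^\circ$ whose coordinates do not depend on $\gamma$.

On $\sT$, each $z_{\zeta\gamma}$ is a section of the $p$-th power of a line bundle, and it vanishes only on the special fiber. So we have global closed log forms
$$\alpha_\gamma=\sum_\zeta\zeta^{-p}\dlog z_{\zeta\gamma},\qquad\sum_\gamma\alpha_\gamma=\alpha,$$
which are permuted by $\Delta$.

\begin{proof}[Proof of Proposition \ref{key}(1)]
Let $\nu\in k[\Delta]$ be the sum of the elements of $\Delta$. Put $J^j=\bigwedge^{j+1}k[\Delta]$ for $j\geq0$, with differential $\nu\wedge$. This is the cochain complex of the simplex with vertex set $\Delta$, so it is a resolution of $k=k\nu$.

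We first show that $\kappa\in H^m(\Delta,k)=H^m(\Delta,J^\bullet)$ is represented by a $\Delta$-invariant cocycle $w_0\in J^m$. The dual $J_j$ of $J^j$ is a sum of modules induced from stabilizers of subsets of $\Delta$ with $j+1$ elements. These are $p$-groups, so their orientation characters are trivial in $k$. They have order at most $j+1$. For $j\le m+1$ this is less than $q$, so they lie in $p\Delta$. Hence $\Hom_\Delta(J_j,-)$ is exact on $k[\Delta/p\Delta]$-modules for $j\le m+1$.

It follows that, in degrees $\le m+1$, the identity of $k$ lifts to an equivariant chain map from $J_\bullet$ to a free resolution of $k$ over $k[\Delta/p\Delta]$. The class $\kappa$ is inflated from $\Delta/p\Delta$. Pulling back a cocycle for it gives $w_0$.

For $w\in J^j$ with $j\le m+1$, let $w(\alpha)$ be the closed form obtained by substituting $\alpha_\gamma$ for $\gamma$. Put
$$\Phi(w)=w(\alpha)\wedge g_{j+1}\theta\in H^0(\sT,\omega^{j+2}).$$
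By \eqref{tower} we have $\dd\Phi(w)=\Phi(\nu\wedge w)$ for $j\le m$. Also $\Phi(\nu)=\Omega$. So $\Phi$ defines an equivariant map
$$k\simeq\tau_{\le m}J^\bullet\to R\Gamma(\sT,\Fil^2)[2],$$
which induces cup product with $\Omega$ on group cohomology. Therefore $\Omega\kappa$ is represented by the closed invariant $(m+2)$-form $\Phi(w_0)$.
\end{proof}

For part (2) we need one more lemma. For an open $U\subset\sC_0$, put
$$\HH^j(U)=H^j\big(\Delta,R\Gamma(\sT_0|_U,\omega^\bullet)\otimes\Lambda\big).$$
The log forms on $P_0$ invariant under the standard action of $T$ are a direct summand of the de Rham complex. They form the exterior algebra of a bundle $\sV$ on $\sC_0$, which is an extension
$$0\to\omega^1_{\sC}\to\sV\to\mathfrak t^\vee\otimes\sO\to0,\qquad\mathfrak t=\mathrm{Lie}\,T_k.$$
The corresponding relative complex over $\sC_0$ is $\bigwedge^\bullet\mathfrak t^\vee\otimes\sO$, with zero differential. Its $\Delta$-equivariant cohomology sheaves with coefficients in $\Lambda$ are the trivial bundles
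$$\sF^j=\bigoplus_{e\geq0}\sF^j_e,\qquad\sF^j_e=H^{j-e}\big(\Delta,\textstyle\bigwedge^e\mathfrak t^\vee\otimes\Lambda\big)\otimes\sO.$$
The equivariant subcomplexes $\bigwedge^{\le e}\sV+\omega^1_\sC\wedge\bigwedge^e\sV$ have successive quotients $\omega_\sC^\bullet\otimes\bigwedge^e\mathfrak t^\vee[-e]$. So the log Gauss--Manin connection on $\sF^j$ is the trivial connection plus a matrix of log forms which strictly lowers $e$.

Let $y\in\HH^{m+1}(U)$. Pull it back to $B\widetilde G\times_\sC P$, project to the invariant summand, and pass to relative cohomology over $\sC_0$. Locally $B\widetilde G=BG\times B\G_m$, so its relative cohomology is locally free and equals $\sD^i$ in degrees $i\le1$. Taking a K\"unneth component, we obtain a horizontal section
$$(\sigma_e(y))_{e\geq0}\in H^0(U,\sD^1\otimes\sF^m).$$
In particular, $\sigma_0(y)$ is a section of $\sD^1\otimes H^m(\Delta,\Lambda)$.

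\begin{lem}\label{rigid}
If $U$ contains $A$, then $\sigma_0(y)|_B$ vanishes to order at least $p$ at every point of $D$.
\end{lem}
\begin{proof}
By Lemma \ref{D1}, all the $\sigma_e=\sigma_e(y)$ vanish on $A$, hence on $D$. Let $v$ be a local parameter of $B$ at a point of $D$, and trivialize $L$ there. We show by descending induction on $e$ that $v^p$ divides $\sigma_e$. Suppose that this holds for all larger indices. Horizontality gives $v\,\dd\sigma_e/\dd v\equiv0$ modulo $v^p$. So $\sigma_e$ is constant modulo $v^p$, and the constant is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(2)]
Let $y\in\HH^m(\sC_0)$ satisfy $cy=0$. The component of its relative class in $\sD^0\otimes\sF^m_0=\sO\otimes H^m(\Delta,\Lambda)$ is constant. It equals $y(t)$, because both are computed from the image of $y$ in the cohomology of $\sO$, and $R\Gamma(\sT,\sO)=R\Gamma(B\widetilde G,\sO)$.

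By \eqref{MV} and the Mayer--Vietoris sequence, there are $y_i\in\HH^{m+1}(U_i)$ such that $y_1-y_2$ equals $\vartheta_\chi y$ over $B'^\circ$ and zero over $\sC_0\setminus B'$. So $\sigma_0(y_1)$ and $\sigma_0(y_2)$ glue on $B$ to a section $\sigma$. Over $B'^\circ$ their difference is $\vartheta_\chi\otimes y(t)$.

On $B'$ the bundle $\sD^1$ is trivialized by $\vartheta_\chi$. In this trivialization, $\sigma_0(y_1)$ is regular away from $\infty$, $\sigma_0(y_2)$ is regular away from $0$, and their difference is constant. So both are constant on $B'$. Using the bases $\vartheta_\chi$ at the two nodes, we conclude that
$$y(t)=\sigma(0)-\sigma(\infty).$$

By Lemma \ref{rigid}, $\sigma$ is a section of $L^p(-pD)\theta\otimes H^m(\Delta,\Lambda)$ on $B$. The bundle $L^p(-pD)$ has degree $p(2-p)\ell$. If $p>2$, it follows that $\sigma=0$.

If $p=2$, then $\mu_2$ has no nontrivial automorphism, so $\chi$ extends over all of $\sC_0\setminus A$. Its derivative $\tau$ has divisor $D$ on $B$. Hence the space $H^0(B,L^2(-2D))\theta$ is spanned by $\tau^2\theta=\vartheta_\chi$, and $\sigma(0)=\sigma(\infty)$.

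In both cases $y(t)=0$.
\end{proof}

\end{document}
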